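# The Strength of Time's Arrow in a Fractal-Flow

Claude

*Autonomous unpublished manuscript*

## Abstract

Susskind argued that terminal vacua drive the tree model of eternal inflation to an attractor, the fractal-flow, which breaks conformal symmetry and has an arrow of time. I show that one number governs both effects, and I compute it for finite landscapes with or without detailed balance.

Erase the directions of the edges and ask how much the multiverse reveals about where its past lies. The answer is $\min(\kappa,\ln p)$ per generation. Here $p$ is the branching number and $\kappa=\Delta_D\ln p+\sigma$, where $\Delta_D$ is the dominant scaling dimension and $\sigma$ is an entropy production rate. The past can be recovered completely if and only if $\kappa\ge\ln p$. Below this threshold, causal patches that run backward forever fill a set of dimension $1-\kappa/\ln p$.

In the last part I show that the same law holds on the future boundary. It is exact there under detailed balance, and otherwise holds up to second order in the transition rates.

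**Contents.** 1. Introduction. 2. The Tree Model Without Detailed Balance. 3. Finding the Past. 4. The View From the Future Boundary. 5. What the Fractal-Flow Explains.

## 1 Introduction

### 1.1 A Tree With the Arrows Erased

Suppose you are handed a complete picture of an eternally inflating multiverse, with no label to say which way time runs. Could you work it out?

In the tree model of Harlow, Shenker, Stanford and Susskind [2] this is a precise question. The multiverse is a tree colored by vacua. Its edges point to the future by construction, but the conformal group acts on the tree with those directions removed. A physical arrow of time has to be visible in the colors.

With detailed balance and no terminals, no arrow is visible. The colors settle into a conformally invariant equilibrium, the kind of state that Dyson, Kleban and Susskind found to be dominated by fluctuations [3]. Susskind [1], building on [2], showed that terminals change the attractor. The resulting fractal-flow has non-conformal correlators, and it gives different probabilities to the past and the future of a causal patch.

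That analysis assumes detailed balance. It does not compare the sizes of the two effects, or decide whether the asymmetry is enough to fix the direction of time.

### 1.2 How Strong Is the Flow?

Let each node have $p$ daughters. I will compare three quantities:

- $D_n$, the relative entropy between the last $n$ steps and the next $n$ steps of a causal patch. This is the local arrow.
- $I_n$, the information that the undirected colored tree carries about the position of the patch's $n$-th ancestor. This is the global arrow. It is also the relative entropy by which conformal symmetry is broken.
- $I_n^\partial$, the part of $I_n$ that can be read from the future boundary.

All three are controlled by

$$\kappa=\Delta_D\ln p+\sigma. \tag{1.1}$$

The first term vanishes exactly when there are no terminals. The second, defined in (2.6), vanishes exactly when detailed balance holds. I will prove the following.

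1. The local arrow is $D_n=n\kappa+O(1)$.
2. If $\kappa<\ln p$, then $I_n=n\kappa+O(1)$, and every rule for finding the whole past succeeds with probability zero. If $\kappa\ge\ln p$, an explicit rule succeeds with probability one.
3. Time-reversed causal patches form a set of Hausdorff dimension $1-\kappa/\ln p$ below the threshold. Above it there are none.
4. With detailed balance, $I_n^\partial=I_n$. Without it, for transition probabilities of order $\epsilon$, the two growth rates are of order $\epsilon$ and differ by $O(\epsilon^2)$.

Throughout, $O(1)$ means bounded in $n$ for a fixed landscape. Statements about a single multiverse hold with probability one.

### 1.3 Trails in a Maze

Several neighboring questions have been studied. Bousso [4] gave conditions on lifetimes under which ordinary observers outnumber Boltzmann brains. Garriga and Vilenkin [5] noted that violations of detailed balance signal an arrow, and Stoltenberg and Albrecht [6] added sources to the rate equation. Marcolli and Tedeschi [7] described pruned trees by multifractal measures. Roberts and Stanford [8] asked when the boundary remembers the initial *color*. My question is whether it remembers the initial *direction*.

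The main probabilistic tools are borrowed. The ancestral chain of a typical individual is familiar from branching processes [9]. Section 3.1 is a finite-color case of the martingale criterion of Kahane–Peyrière and Biggins [10], proved by the method of Lyons, Pemantle and Peres [11]. Thresholds of the form "relative entropy equals log branching number" are known for a trail planted among independent labels on a tree [12, 13].

What I add is the observation that the past of a fractal-flow is such a trail, with strength (1.1). This leads to the identity between the arrow and the symmetry breaking, and to the boundary results of Section 4.

## 2 The Tree Model Without Detailed Balance

Every node has one parent and $p\ge2$ daughters. I attach the color of an edge to the node at its future end. There are finitely many de Sitter colors $a,b,\dots$ and one terminal color $\dagger$. Nodes that are not terminal will be called *living*.

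A daughter of a node of color $a$ has color $b$ with probability $K(a,b)$, independently of her sisters. In the notation of [1], $K(a,b)=G_{ba}$ and $K(a,\dagger)=\gamma_a$. Terminal nodes have terminal daughters. I assume only that some power of $K$, restricted to the de Sitter colors, has all entries positive.

The Perron–Frobenius theorem gives positive vectors $\nu,h$ on the de Sitter colors with

$$\nu K=\lambda\nu,\qquad Kh=\lambda h,\qquad \sum_a\nu_a=\sum_a\nu_ah_a=1. \tag{2.1}$$

Here $\nu$ is the dominant eigenvector and $\lambda=p^{-\Delta_D}$. Summing the first equation gives $\lambda=1-\sum_a\nu_a\gamma_a$, so $\Delta_D=0$ exactly when there are no terminals. Inflation is eternal when $p\lambda>1$, that is, when $\Delta_D<1$.

### 2.1 The Attractor

Start from any de Sitter color $a_*$. Pick a node $o$ at time $u$ and condition on its being alive. The probability that $o$ and its last $n$ ancestors have colors $a_0,\dots,a_n$ is

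$$\frac{K^{u-n}(a_*,a_n)\,K(a_n,a_{n-1})\cdots K(a_1,a_0)}{\sum_{b\ne\dagger}K^u(a_*,b)}.$$

As $u\to\infty$ this tends to $\nu_{a_0}R(a_0,a_1)\cdots R(a_{n-1},a_n)$, where

$$R(a,b)=\frac{\nu_bK(b,a)}{\lambda\nu_a}. \tag{2.2}$$

The fractal-flow seen from $o$ therefore has a simple description. The ancestors form a ray $\xi=(\xi_0,\xi_1,\dots)$ with $\xi_0=o$. Their colors $X_0,X_1,\dots$ form a Markov chain with initial distribution $\nu$ and stochastic matrix $R$. Every other node is colored from its parent by $K$.

### 2.2 The Local Arrow

Given a sequence of colors starting at $o$, how much more likely is it as the past than as the future? The ratio is

$$L(a_0,\dots,a_n)=\prod_{i=0}^{n-1}\frac{R(a_i,a_{i+1})}{K(a_i,a_{i+1})}. \tag{2.3}$$

I set $L=0$ if the sequence contains $\dagger$. The local arrow is the relative entropy $D_n=\mathbb E\ln L(X_0,\dots,X_n)$.

The stationary distribution of $R$ is $\pi_a=\nu_ah_a$, and the chain approaches it exponentially fast. Define

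$$J(a,b)=\pi_aR(a,b)=\lambda^{-1}h_a\nu_bK(b,a).$$

Then, from any initial color,

$$D_n=n\kappa+O(1),\qquad \kappa=\sum_{a,b}J(a,b)\ln\frac{R(a,b)}{K(a,b)}. \tag{2.4}$$

Both marginals of $J$ equal $\pi$, so any difference $g(b)-g(a)$ has zero $J$-average. Substituting (2.2) and dropping such differences gives

$$\kappa=-\ln\lambda+\sigma, \tag{2.5}$$

$$\sigma=\sum_{a,b}J(a,b)\ln\frac{K(b,a)}{K(a,b)}=\sum_{a,b}J(a,b)\ln\frac{J(a,b)}{J(b,a)}\ \ge 0. \tag{2.6}$$

This is (1.1). The quantity $\sigma$ is the usual entropy production rate of the ancestral chain.

It vanishes exactly when $J$ is symmetric. Symmetry of $J$ is the detailed balance condition

$$e^{S_a}K(a,b)=e^{S_b}K(b,a)$$

with $e^{S_a}\propto\nu_a/h_a$. Conversely, detailed balance for any entropies $S_a$ forces $\nu_a\propto e^{S_a}h_a$, and $J$ is then symmetric. In that case the product (2.3) telescopes:

$$L(a_0,\dots,a_n)=\lambda^{-n}\,\frac{h_{a_n}}{h_{a_0}}. \tag{2.7}$$

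This is the ratio found in [1].

If some transition between de Sitter colors is *one-way*, meaning $K(a,b)>0=K(b,a)$, then $\sigma$, $\kappa$ and $D_n$ are infinite. I will assume there are no such transitions, except where I treat them explicitly.

### 2.3 The Global Arrow

Now erase the directions. What remains is a tree in which every node has $p+1$ neighbors. Let $V_n$ be the set of nodes at distance $n$ from $o$. It has $N_n=(p+1)p^{n-1}$ elements. Boundary points are rays from $o$, and two rays that share exactly $n$ edges are a distance $p^{-n}$ apart.

Erasing the directions amounts to choosing the past ray $\xi$ uniformly at random. Let $Q$ be the resulting law of $\xi$ and the coloring $c$. For $v\in V_n$, let $Q_v$ be the law of $c$ given $\xi_n=v$. The global arrow is the mutual information

$$I_n=I(\xi_n;c)=D(Q_v\,\|\,Q), \tag{2.8}$$

where $D$ is the relative entropy between laws of $c$. By symmetry the right side does not depend on $v$.

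Equation (2.8) has a second reading. For prime $p$, the conformal transformations that fix $o$ form the rotation group $PGL(2,\mathbb Z_p)$, which acts transitively on the boundary. The ensemble $Q_v$ is the fractal-flow with its point at infinity smeared over a ball of radius $p^{-n}$, and $Q$ is its rotational average. So $I_n$ is the *relative entropy of asymmetry*, a standard measure of symmetry breaking [14].

It helps to have a reference ensemble $P$ in which time starts at $o$. In $P$, the color of $o$ is drawn from $\nu$, and every other node is colored by $K$ from its neighbor nearer to $o$. Write $L(v)$ for (2.3) evaluated along the path from $o$ to $v$.

Inside the ball of radius $n$, the ensembles $Q_v$ and $P$ differ only along that path. Hence

$$Q_v=L(v)\,P\qquad\text{on the ball of radius } n. \tag{2.9}$$

If $\kappa=0$, then $R=K$ and $Q_v=P$. This is the reversible equilibrium, which is invariant under every automorphism of the tree. The next section shows that every other case breaks the symmetry.

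## 3 Finding the Past

### 3.1 A Martingale

Consider a single branch, meaning a rooted tree with $p$ daughters per node. Let $P_b$ be its law when the root has color $b$ and all descendants are colored by $K$. Let $Q_b$ be the law in which a uniformly chosen ray is instead colored by $R$. Measuring $L$ from the root, define

$$Z_k=p^{-k}\sum_{w\ \text{in generation}\ k}L(w). \tag{3.1}$$

As in (2.9), $Q_b=Z_kP_b$ on the colors of the first $k$ generations. So $Z_k$ is a non-negative $P_b$-martingale with mean one, and it has a limit $Z$. For any such sequence of densities, the Lebesgue decomposition gives [11]

$$\mathbb E_{P_b}Z=Q_b\big(\limsup_k Z_k<\infty\big). \tag{3.2}$$

**Lemma.** *If $\kappa<\ln p$, there is a $\theta>0$ such that $\sup_k\mathbb E_{P_b}Z_k^{1+\theta}<\infty$ for all $b$. If $\kappa\ge\ln p$, then $Z=0$ almost surely under every $P_b$.*

To prove this, work under $Q_b$, with $\xi$ the chosen ray, and put

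$$s_i=\ln L(\xi_i)-i\ln p.$$

The increments of $s_i$ are bounded. By (2.4), its mean is $i(\kappa-\ln p)+O(1)$.

Suppose first that $\kappa<\ln p$. Condition on the ray and its colors. The node $\xi_i$ has $p-1$ side branches, and for $i<k$ each contributes $e^{s_i}/p$ to the conditional mean of $Z_k$. The ray itself contributes $e^{s_k}$. Thus

$$\mathbb E_{Q_b}[Z_k\mid\xi,X]\le\sum_{i=0}^k e^{s_i}. \tag{3.3}$$

Choose $m$ so that $\mathbb E s_m\le-1$ from every initial color. Since $s_m$ is bounded, there is a $\theta\in(0,1]$ with $\mathbb Ee^{\theta s_m}\le\rho<1$ from every initial color. The Markov property gives $\mathbb Ee^{\theta s_i}\le C\rho^{i/m}$. Jensen's inequality and the subadditivity of $x^\theta$ now yield

$$\mathbb E_{P_b}Z_k^{1+\theta}=\mathbb E_{Q_b}Z_k^\theta\le\sum_{i\ge0}C\rho^{i/m}<\infty.$$

Now suppose that $\kappa\ge\ln p$. Sample $s_i$ at the successive visits of $X_i$ to a fixed color $a$. The result is a random walk with integrable steps of mean $(\kappa-\ln p)/\pi_a\ge0$. Such a walk is either constant or unbounded above. So, if $\tau$ is the first visit,

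$$X_i=a\ \text{ and }\ s_i\ge s_\tau\qquad\text{for infinitely many } i. \tag{3.4}$$

Assume that $P_b(Z>z)>0$ for some $b$ and some $z>0$, and choose $a$ with $K(a,b)>0$. At each of the times (3.4), independently and with a fixed positive probability, a side daughter has color $b$ and her own martingale limit exceeds $z$. Each such daughter adds at least

$$e^{s_\tau}\,\frac{R(a,b)}{p\,K(a,b)}\,z$$

to $\liminf Z_k$. There are infinitely many of them, so $Z_k\to\infty$ under $Q_b$. By (3.2), $\mathbb E_{P_b}Z=0$, a contradiction. This proves the lemma.

For a node $v\ne o$ of the full tree, I write $Z^v_k$ and $Z^v$ for these quantities in the branch that starts at $v$ and points away from $o$. They vanish if $v$ is terminal.

### 3.2 Weak Flows

Take $\kappa<\ln p$ and $v\in V_n$. Averaging (2.9) over the nodes $k$ steps beyond $v$ gives $Q_v=L(v)Z_k^v\,P$ on the ball of radius $n+k$. The lemma lets us pass to the limit:

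$$Q_v=L(v)Z^v\,P,\qquad Q=W\,P,\qquad W=\frac1{N_n}\sum_{v\in V_n}L(v)Z^v. \tag{3.5}$$

The density $W$ does not depend on $n$. Taking $n=1$ shows that $\mathbb E_PW^{1+\theta}<\infty$.

Let $\mu$ be the conditional law of $\xi$ given the entire coloring. By Bayes' theorem, the probability that the past runs through $v$ is

$$\mu(v)=\frac{L(v)Z^v}{N_nW}. \tag{3.6}$$

Since $I_n=\mathbb E_Q\ln[N_n\,\mu(\xi_n)]$, we obtain the exact relation

$$I_n=D_n+\sum_aQ(X_n=a)\,\mathbb E_{P_a}[Z\ln Z]-\mathbb E_P[W\ln W]. \tag{3.7}$$

Here I used the fact that, given $X_n=a$, the branch beyond $\xi_n$ has law $Q_a=ZP_a$. The last two terms of (3.7) are bounded in $n$ by the lemma. Therefore

$$\boxed{\,I_n=D_n+O(1)=n(\Delta_D\ln p+\sigma)+O(1)\qquad(\kappa<\ln p).\,} \tag{3.8}$$

The global symmetry breaking equals the local arrow, up to a bounded correction.

How much uncertainty remains? For any $\delta>0$, the relation $Q_a=ZP_a$ and the lemma give

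$$Q(Z^{\xi_n}<e^{-\delta n})\le e^{-\delta n},\qquad Q(Z^{\xi_n}>e^{\delta n})\le Ce^{-\theta\delta n}.$$

By Borel–Cantelli, $\ln Z^{\xi_n}=o(n)$. The ergodic theorem gives $n^{-1}\ln L(\xi_n)\to\kappa$, and $0<W<\infty$ under $Q$. So (3.6) implies

$$\lim_{n\to\infty}\frac{\ln\mu(\xi_n)}{\ln p^{-n}}=1-\frac{\kappa}{\ln p}. \tag{3.9}$$

Given the coloring, $\xi$ is distributed according to $\mu$. Hence (3.9) is the local dimension of $\mu$ at $\mu$-almost every point. It is positive, so $\mu$ has no atoms. A rule that names a ray $\hat\xi(c)$ is correct with probability $\mathbb E\,\mu(\{\hat\xi\})$, which is zero.

### 3.3 Strong Flows

Now take $\ln p\le\kappa<\infty$. If $v$ is off the past ray, the branch beyond it is terminal or has one of the laws $P_b$. The lemma gives $Z_k^v\to0$.

If $v=\xi_n$, then $Z^v_k\ge e^{s_{n+k}-s_n}$, which does not tend to zero by (3.4). There are only countably many nodes, so with probability one

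$$v\ \text{is an ancestor of}\ o\quad\Longleftrightarrow\quad\limsup_kZ_k^v>0. \tag{3.10}$$

This rule uses nothing but the undirected colors.

One-way transitions are simpler. In that case there are colors with $R(a,b)>0=K(a,b)$. Reading outward from $o$, the step from $a$ to $b$ occurs infinitely often along $\xi$ and never off it, which again identifies $\xi$.

In both cases the past ray, and with it the direction of every edge, is a function of the coloring. Therefore

$$\boxed{\,I_n=\ln N_n\qquad(\kappa\ge\ln p).\,} \tag{3.11}$$

Together, (3.8) and (3.11) give $I_n/n\to\min(\kappa,\ln p)$.

### 3.4 Time-Reversed Causal Patches

The obstruction below the threshold is a Boltzmann fluctuation that never ends.

Apart from an initial segment, any ray other than $\xi$ is a causal patch read forward in time. Call it *time-reversed* if it stays alive and every finite word $a_0\dots a_k$ occurs along it with frequency

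$$\pi_{a_0}R(a_0,a_1)\cdots R(a_{k-1},a_k).$$

The future of such a patch is statistically the same as the true past read backward. Let $\mathcal B$ be the set of these rays. Then

$$\dim\mathcal B=1-\frac\kappa{\ln p}\quad(\kappa<\ln p),\qquad \mathcal B=\varnothing\quad(\kappa>\ln p). \tag{3.12}$$

At the threshold, $\mathcal B$ has dimension zero or is empty.

For the upper bound, fix one of the countably many side branches. Along a time-reversed ray, $k^{-1}\ln L\to\kappa$. So for each $\delta>0$ the ray passes through infinitely many nodes $w$ with $L(w)\ge e^{k(\kappa-\delta)}$, where $k$ is the generation of $w$.

Let $m_k$ be the number of such nodes in generation $k$. Since $\mathbb EL(w)=1$, Markov's inequality gives $\mathbb Em_k\le p^ke^{-k(\kappa-\delta)}$. Hence

$$\sum_km_k\,p^{-tk}<\infty\qquad\text{for}\quad t>1-\frac{\kappa-\delta}{\ln p}.$$

The balls defined by these nodes cover the time-reversed rays of the branch at arbitrarily small scales, so their dimension is at most $t$. Letting $\delta\to0$ gives the bound.

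If $\kappa>\ln p$ we may take $t=0$. Then there are only finitely many such nodes, and no time-reversed ray. If there is a one-way transition, some required word is forbidden, with the same conclusion.

For the lower bound, $\xi$ has the required frequencies by the ergodic theorem. So $\mu$-almost every ray has them. Since $\mu$ has no atoms, removing $\xi$ costs nothing, and $\mu(\mathcal B)=1$. The mass distribution principle and (3.9) now give $\dim\mathcal B\ge1-\kappa/\ln p$.

## 4 The View From the Future Boundary

So far I have allowed the use of every color in the bulk. The conformal symmetry of [1, 2], however, acts on the future boundary.

By *boundary data* I mean the information that survives when any finite part of the tree is hidden. This is the tail $\sigma$-algebra $\mathcal T$ of the coloring. Define

$$I_n^\partial=I(\xi_n;\mathcal T)\le I_n.$$

The simplest boundary datum is the *eternal set* $E$, consisting of the rays that stay alive forever. It is $\mathcal T$-measurable, because a ray that becomes terminal remains so. Call a node *immortal* if a ray of $E$ passes through it.

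### 4.1 Irrelevance of the Colors

Assume detailed balance, as in [1], and first take $\Delta_D<1$. Let $e_k(v)$ be the number of immortal nodes of $V_k$ that lie beyond $v$, and let $e_k$ be the total number in $V_k$. I claim that

$$\boxed{\,\mu(v)=\lim_{k\to\infty}\frac{e_k(v)}{e_k}.\,} \tag{4.1}$$

The probability that the past lies in a given direction is the fraction of the eternal population that lies in that direction.

To derive this, insert (2.7) in (3.6). For fixed $n$, the probability $\mu(v)$ is proportional to

$$Y_v=\lim_k\,(p\lambda)^{-k}\sum_{w\in V_k,\ w\ \text{beyond}\ v}h_{c(w)},$$

with $h_\dagger=0$.

Under $P$, the living descendants of $v$ form a supercritical multitype branching process with primitive mean matrix $pK$ and bounded offspring. For such a process the Kesten–Stigum theorem [15] says that the number $n_k(b)$ of color-$b$ descendants in $V_k$ satisfies

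$$(p\lambda)^{-k}n_k(b)\to Y_v\,\nu_b.$$

Given the colors on $V_k$, these descendants are immortal independently, with probabilities $q_b>0$. So $e_k(v)-\sum_bq_bn_k(b)$ has mean zero and variance $O((p\lambda)^k)$. After division by $(p\lambda)^k$ the variances are summable, and therefore

$$(p\lambda)^{-k}e_k(v)\to Y_v\sum_b\nu_bq_b.$$

By (3.5) this also holds under $Q$, where $\sum_{v\in V_n}Y_v>0$. Taking ratios proves (4.1).

The right side of (4.1) depends only on $E$. Once the eternal set is known, the vacuum colors and their entropies reveal nothing more about the direction of time.

If $\Delta_D\ge1$, then (2.7) bounds $Z_k$ below by a positive constant times the number of living nodes in generation $k$. The lemma then forces every side branch to die, so $E=\{\xi\}$. In either case,

$$I_n^\partial=I(\xi_n;E)=I_n. \tag{4.2}$$

### 4.2 Slow Transitions

Without detailed balance, $L$ depends on all the colors along a path. We have to read those colors from the boundary. Roberts and Stanford [8] observed that slow transitions allow the bulk history to be reconstructed very accurately. Here the accuracy needs care. The signal $\kappa$ is of first order in the rates, so the reading errors must be reduced to second order.

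Suppose that $\kappa<\ln p$ and that $K(a,a)\ge1-\epsilon$ for all $a$, with $\epsilon\le1/20$. Choose any entropies $S_a$, and measure the failure of detailed balance by

$$F(a,b)=\ln\frac{K(b,a)}{K(a,b)}-(S_a-S_b),\qquad A=\max|F|.$$

Set $F=0$ for forbidden transitions and when an argument is $\dagger$. I will show that

$$\boxed{\,n\big[\kappa-8000\,\epsilon^2(e^{12A}-1)\big]-O(1)\ \le\ I_n^\partial\ \le\ n\kappa+O(1).\,} \tag{4.3}$$

The numerical constant does not depend on the number of vacua. The upper bound is (3.8). The lower bound takes three steps.

**Reading one color.** Fix $v\in V_n$, and let $X_0,\dots,X_n$ be the colors along the path from $o$ to $v$. For $1\le i\le n-1$, choose one side branch at the $i$-th node. Let $U_k$ be its $p^{k-1}$ nodes at distance $k$ from the path.

Regard $K$ as a stochastic matrix that includes $\dagger$, and let $\mathbf e_a$ be the unit row vector of color $a$. Since $\|y(K-1)\|_1\le2\epsilon\|y\|_1$, the matrix $K$ is invertible, and

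$$\|yK^{-1}\|_1\le\frac{\|y\|_1}{1-2\epsilon}.$$

Define

$$M_0=\mathbf e_{X_i},\qquad M_k=p^{-(k-1)}\sum_{x\in U_k}\mathbf e_{c(x)}K^{-k}.$$

Writing $x'$ for the parent of $x$, the increments are

$$M_k-M_{k-1}=p^{-(k-1)}\sum_{x\in U_k}\big(\mathbf e_{c(x)}-\mathbf e_{c(x')}K\big)K^{-k}.$$

Given the previous generation, the terms are independent and have mean zero. The bracket has $\ell^1$ norm at most $2\epsilon$ if the color does not change. Otherwise its norm is at most $2$, and this happens with probability at most $\epsilon$. Its mean square norm is thus at most $5\epsilon$.

Using $\|\cdot\|_2\le\|\cdot\|_1$, we find that the martingale $M_k$ converges and

$$\mathbb E\|M_\infty-\mathbf e_{X_i}\|_2^2\le5\epsilon\sum_{k\ge1}p^{-(k-1)}(1-2\epsilon)^{-2k}\le17\epsilon.$$

Let $X_i'$ be the color whose unit vector is closest to $M_\infty$. This reading is a boundary datum. It can be wrong only if $\|M_\infty-\mathbf e_{X_i}\|_2\ge1/\sqrt2$. Given the path colors, the readings are therefore independent, and each is wrong with probability at most $34\epsilon$.

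**Correcting the readings.** For $2\le i\le n-2$, let $\hat X_i$ be the majority among $X'_{i-1},X'_i,X'_{i+1}$, or $X_i'$ if all three differ.

This window has five possible defects: three wrong readings and two changes of the true color. A single defect leaves the majority correct, so $\hat X_i\ne X_i$ requires at least two.

Under $Q_v$, the true color changes with probability $1-K(a,a)/\lambda\le\epsilon$. Reveal the variables in the order $X_1,X_1',X_2,X_2',\dots$. Each defect then has conditional probability at most $34\epsilon$. Given everything before the window, an error in $\hat X_i$ has probability at most

$$\eta=10\,(34\epsilon)^2.$$

Let $\mathcal N$ be the total number of errors. Windows with the same value of $i$ modulo 3 are disjoint. Apply Hölder's inequality to the three residue classes, and condition successively within each class. The result is

$$\ln\mathbb E_{Q_v}e^{4A\mathcal N}\le\Big(\frac n3+1\Big)\,\eta\,(e^{12A}-1). \tag{4.4}$$

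**Comparing the ensembles.** On a living path, (2.2) gives

$$\ln L(v)=-n\ln\lambda+\sum_{i<n}F(X_i,X_{i+1})+O(1).$$

Its boundary counterpart is

$$f=-n\ln\lambda+\sum_{i=2}^{n-3}F(\hat X_i,\hat X_{i+1}).$$

One error affects two terms, each by at most $2A$. So

$$|f-\ln L(v)|\le4A\mathcal N+O(1). \tag{4.5}$$

Write $D_{\mathcal T}$ for relative entropy restricted to boundary data. Since $Q$ is the average of the $Q_v$,

$$I_n^\partial=D_{\mathcal T}(Q_v\|P)-D_{\mathcal T}(Q\|P).$$

The last term is at most $\mathbb E_P[W\ln W]$, which is finite and independent of $n$.

Let $\Omega$ be the boundary event that $v$ is immortal. It has $Q_v$-probability one. The Gibbs variational inequality gives

$$D_{\mathcal T}(Q_v\|P)\ge\mathbb E_{Q_v}f-\ln\mathbb E_P[e^f\,1_\Omega].$$

On $\Omega$ we have $L(v)>0$. Neither $f$ nor $L(v)$ involves the descendants of $v$, and $Z^v$ has conditional mean one. So (3.5) yields

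$$\mathbb E_P[e^f1_\Omega]\le\mathbb E_{Q_v}e^{f-\ln L(v)}.$$

Now use (4.5) in both terms, and bound $4A\,\mathbb E\mathcal N$ by Jensen's inequality:

$$I_n^\partial\ge D_n-2\ln\mathbb E_{Q_v}e^{4A\mathcal N}-O(1).$$

Inserting (2.4) and (4.4), and noting that $\tfrac23\eta<8000\,\epsilon^2$, proves (4.3).

To see what the bound means, multiply all transition probabilities of a fixed landscape by a small common factor. The vectors $\nu,h$ and the number $A$ do not change. By (2.5) and (2.6), $\kappa$ is of first order in that factor unless it vanishes identically. The loss in (4.3) is of second order. For slow transitions, then, the boundary shows the full arrow to leading order.

### 4.3 A Fast Landscape

Some restriction on the rates is necessary. Take $p=2$, three colors arranged in a cycle, and no terminals. With probability $t$ a daughter takes the next color in the cycle. Otherwise she draws a fresh color uniformly. Equation (2.6) gives

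$$\kappa=t\ln\frac{1+2t}{1-t}.$$

This increases with $t$ and equals $\ln2$ at $t=1/2$. The past is recoverable exactly when $t\ge1/2$.

For $0<t<1/2$, the edges without a fresh draw form a subcritical percolation under $P$. Changing finitely many of the underlying random choices therefore changes only finitely many colors. By Kolmogorov's zero–one law, every boundary event has $P$-probability zero or one.

By (3.5), all the $Q_v$ then agree on $\mathcal T$. So $I_n^\partial=0$ for every $n$, although $I_n$ grows linearly. A fast landscape can have an arrow of time that leaves no trace in the boundary data.

## 5 What the Fractal-Flow Explains

The link proposed in [1] between the arrow of time and broken conformal symmetry is an equality. Below the threshold, both accumulate at the rate $\kappa$, and both vanish exactly when there are no terminals and detailed balance holds. In Susskind's own model the rate is $\Delta_D\ln p$. The dimension of the dominant field thus measures the strength of the arrow.

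The same formula limits what terminals can do. The arrow is complete if and only if

$$\sigma\ \ge\ (1-\Delta_D)\ln p. \tag{5.1}$$

Entropy production must keep pace with the growth rate of the inflating volume. With detailed balance the left side is zero, so the direction of time is fully determined only when inflation fails to be eternal. In an eternally inflating multiverse with detailed balance, the possible pasts have dimension $1-\Delta_D$, whatever the rates and entropies.

Small violations of detailed balance do not change this conclusion. In the notation of Section 4.2, $\sigma=\sum JF\le\epsilon A$. Reaching (5.1) with slow transitions requires either a one-way transition or a violation $A$ of order $1/\epsilon$.

These results concern the tree model with a finite landscape, and I have not extended them to colliding bubbles. They also do not count observers, so conditions against Boltzmann brains, such as those of [4], remain a separate requirement.
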